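\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[vcentermath]{youngtab}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}

\title[A short proof of Fresse's criterion]{A short proof of Fresse's singularity criterion \\
for two-column Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fresse showed that the singular components of the Springer fiber of a
square-zero endomorphism are detected by counting certain coordinate flags.
We give a short proof of his theorem, which needs no combinatorial description
of the fixed points or of the orbits contained in a component.
Each equation of the tangent space which depends on the component is read from
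a corner entry of a matrix or of its inverse.
\end{abstract}

\maketitle

Let $u$ be a nilpotent endomorphism of a $\mathbb{C}$-vector space $V$ of
dimension $n$. The {\em Springer fiber} ${\mathcal B}_u$ is the projective
variety of the complete flags $(V_0\subset...\subset V_n)$ whose subspaces are
all preserved by $u$. Its irreducible components ${\mathcal K}^T$ are indexed
by the standard tableaux $T$ of shape $Y=Y(u)$, the Young diagram whose row
lengths are the sizes of the Jordan blocks of $u$. Once a Jordan basis is
chosen, each row-standard tableau $T'$ of shape $Y$ gives a coordinate flag
$F_{T'}\in{\mathcal B}_u$.

\medskip

Assume that $Y$ has two columns, of lengths $r\geq s$. Write $\overline{T}$ for
the tableau in which $1,...,n$ are entered column after column. Let
${\mathcal X}(Y)$ consist of the row-standard tableaux which differ from
$\overline{T}$ by the exchange of two entries, the smaller one being at most
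$r$. The purpose of this note is a new proof of the following result
\cite[Theorem 3.1]{Fresse}.

\begin{theo}[Fresse]
In the two-column case, ${\mathcal K}^T$ is singular exactly when
\[\#\{T'\in{\mathcal X}(Y):F_{T'}\in {\mathcal K}^T\}> r(r-1)/2.\]
\end{theo}

The explicit classification of the singular components by Fresse and Melnikov
\cite{Fresse-Melnikov} relies on this criterion. For the singular loci, and for
the extension to orbit closures of the centralizer of $u$, see
\cite{Fresse-locus}, \cite{Bender} and \cite{Mansour-Melnikov}.

\medskip

We keep the plan of \cite{Fresse}, which is to compute the tangent space at the
single flag $F_{\overline{T}}$. The difficulty is to get an equation of this
space from the fact that some $F_{T'}$ is {\em not} in ${\mathcal K}^T$. To do
so, Fresse finds a dense orbit in ${\mathcal K}^T$ and derives rank
inequalities from it. He then proves by induction that these inequalities
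characterize the flags $F_{T'}$ of the component, and he expands suitable
minors case by case. We need none of these steps. Apart from the dimension of
${\mathcal K}^T$, we only use that it is irreducible and stable under an
explicit group.

\medskip

In section 1, we replace ${\mathcal K}^T$ by an irreducible slice $\Sigma$ of
dimension $r(r-1)/2$. Section 2 contains the new argument. Let $T'$ come from
the exchange of $i<j$. We map $\Sigma$ into a closed union of Bruhat cells of
$GL_{j-i+1}$. If $F_{T'}\notin{\mathcal K}^T$, then for each matrix $y$ of this
union, either $y$ or $y^{-1}$ has a zero in its lower left corner. In section 3
we conclude: by irreducibility one of these two entries vanishes on the whole
of $\Sigma$, and both give the same linear equation.

\medskip

The tools are classical. Passing to a Levi subgroup by means of a one-parameter
subgroup is familiar for Schubert varieties (see for instance
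\cite{Billey-Braden}), and the periodic matrices of section 2 are suggested by
the relation between nilpotent matrices and lattices \cite{Lusztig}. The result
itself is an analogue of the description of the tangent spaces of Schubert
varieties in type $A$ by Lakshmibai and Seshadri \cite{Lakshmibai-Seshadri}.
The only results that the proof quotes are Spaltenstein's theorem, stated
below, and Borel's fixed point theorem and the Bruhat decomposition
\cite[10.4, 14.12]{Borel}.

\begin{nota}
Subvarieties carry their reduced structure. The arguments are unchanged if
$\mathbb{C}$ is replaced by another algebraically closed field. We write $1$
for the identity matrix, $g_{p,q}$ for the entry of $g$ in row $p$ and column
$q$, and $E_{p,q}$ for the corresponding matrix unit.
\end{nota}

\section{The geometry of ${\mathcal B}_u$ near the flag $F_{\overline{T}}$}

\subsection{Components ${\mathcal K}^T$ and flags $F_{T'}$}
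\label{section_tableaux}
\
\medskip

A filling of $Y$ by $1,...,n$ is {\em row-standard} if its rows increase, and
{\em standard} if its columns increase as well. For $T$ standard,
${\mathcal K}^T$ is the closure of the set of flags of ${\mathcal B}_u$ such
that, for each $p$, the diagram $Y(u_{|V_p})$ is the one occupied by $1,...,p$
in $T$. For two columns of lengths $r\geq s$,
\cite[\S II.5.4--5]{Spaltenstein} gives the following

\begin{theo}[Spaltenstein]
The ${\mathcal K}^T$ are the irreducible components of ${\mathcal B}_u$, and
each has dimension $r(r-1)/2+s(s-1)/2$.
\end{theo}

We fix $T$, and we take all matrices in a Jordan basis $(e_1,...,e_n)$ such that
$u(e_p)=0$ for $p\leq r$ and $u(e_p)=e_{p-r}$ for $p>r$. Attach $e_p$ to the box
which contains $p$ in $\overline{T}$. The $p$-th subspace of $F_{T'}$ is spanned
by the vectors attached to the boxes which contain $1,...,p$ in $T'$. In
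particular $F_{\overline{T}}$ is the standard flag, whose stabilizer is the
group of invertible upper triangular matrices.

The rows of length two of $\overline{T}$ have the form $(p,p+r)$. So the exchange
of $i\leq r$ with $j>i$ keeps the rows increasing precisely when $j<i+r$. Hence
${\mathcal X}(Y)$ is indexed by
\[P=\{(i,j):1\leq i<j\leq n,\ \ i\leq r,\ \ j<i+r\}.\]
The flag corresponding to $(i,j)\in P$ is $\sigma_{i,j}F_{\overline{T}}$, where
$\sigma_{i,j}$ is the permutation matrix exchanging $e_i$ and $e_j$.

\subsection{Reduction to the flag $F_{\overline{T}}$}
\
\medskip

Let $G$ be the group of the matrices
\[
z=\begin{pmatrix}a&*&*\\0&a'&*\\0&0&ca\end{pmatrix},
\qquad a\in GL_s,\quad a'\in GL_{r-s},\quad c\in\mathbb{C}^*.
\]
Such a matrix satisfies $uz=c\,zu$, so $G$ acts on ${\mathcal B}_u$. Being
connected, $G$ preserves ${\mathcal K}^T$. We will use two kinds of elements
of $G$:
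\begin{itemize}
\item[(G1)] the invertible upper triangular matrices $z$ such that
$z_{p+r,q+r}=c\,z_{p,q}$ for some constant $c$ and all $p,q\leq s$;
\item[(G2)] the block diagonal matrices $\Delta(a)=\mathrm{diag}(a,1,a)$, for
$a\in GL_s$.
\end{itemize}

The next lemma is \cite[Proposition 2.1]{Fresse}, with a shorter proof.

\begin{lemma}
\label{lemma_basepoint}
We have $F_{\overline{T}}\in{\mathcal K}^T$. If ${\mathcal K}^T$ is singular,
then it is singular at $F_{\overline{T}}$.
\end{lemma}

\begin{proof}
Let $v=E_{1,2}+...+E_{n-1,n}$. By (G1), the invertible polynomials in $v$ form a
subgroup of $G$, which is connected and commutative. A flag fixed by it is
$v$-stable, hence equal to $(\ker v^p)_p=F_{\overline{T}}$. By Borel's fixed
point theorem, $F_{\overline{T}}$ lies in each nonempty closed $G$-stable subset
of ${\mathcal B}_u$. Apply this to ${\mathcal K}^T$ and to its singular locus.
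\end{proof}

\subsection{The slice $\Sigma$}
\
\medskip

Let $U_m\subset GL_m$ be the group of lower unitriangular matrices. Set
\[
N=\{g\in U_n:ge_q=e_q\mbox{ for all }q>r\},\qquad
\Sigma=\{g\in N:gF_{\overline{T}}\in{\mathcal K}^T\}.
\]
Then $N$ is an affine space with coordinates $g_{j,i}$ for $i\leq r$ and $i<j$,
and $\Sigma$ is a closed subvariety of $N$ containing $1$.

\begin{proposition}
\label{proposition_slice}
The variety $\Sigma$ is irreducible of dimension $r(r-1)/2$. The component
${\mathcal K}^T$ is singular if and only if $\Sigma$ is singular at $1$.
\end{proposition}

\begin{proof}
The map $g\mapsto gF_{\overline{T}}$ identifies $U_n$ with an open subset of the
flag variety. The map $U_s\times N\rightarrow U_n$, $(a,g)\mapsto\Delta(a)g$ is
an isomorphism, $a$ being recovered as the lower right block of the product. By
(G2), these maps identify $U_s\times\Sigma$ with an open neighborhood of
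$F_{\overline{T}}$ in ${\mathcal K}^T$. As $U_s$ is an affine space of dimension
$s(s-1)/2$, we conclude by Spaltenstein's theorem and Lemma
\ref{lemma_basepoint}.
\end{proof}

\section{Restriction of a component to a diagonal block}

In this section we fix $(i,j)\in P$, and we set $I=\{i,...,j\}$ and
$\sigma=\sigma_{i,j}$. Let $L$ be the group $GL(\langle e_i,...,e_j\rangle)$,
acting trivially on the other basis vectors, and let $B\subset L$ be its upper
triangular subgroup. We study the closed subset
\[S=\{y\in L:yF_{\overline{T}}\in{\mathcal K}^T\}.\]
Since $j<i+r$, the intervals $I+kr$, for $k\in\mathbb{Z}$, are pairwise disjoint.

\subsection{The set $S$ and the transposition $\sigma$}
\
\medskip

\begin{lemma}
\label{lemma_BSB}
We have $BSB=S$.
\end{lemma}

\begin{proof}
As $B$ fixes $F_{\overline{T}}$, we have $SB=S$. Let $b\in B$ and $y\in S$. In
the identity matrix indexed by $\mathbb{Z}$, replace each diagonal block $I+kr$
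by the block $I$ of $b$, and let $z$ be the submatrix with indices $1,...,n$.
Then $z\in G$ by (G1). Moreover $z=bb'$, where $b'$ is formed from the blocks
other than $I$, so that it is upper triangular and commutes with $L$. Therefore
$byF_{\overline{T}}=byb'F_{\overline{T}}=zyF_{\overline{T}}\in{\mathcal K}^T$.
\end{proof}

\begin{proposition}
\label{proposition_corner}
(a) If $\sigma\in S$, then $1+tE_{j,i}\in S$ for all $t\in\mathbb{C}$. \\
(b) If $\sigma\notin S$, then $y_{j,i}\cdot(y^{-1})_{j,i}=0$ for all $y\in S$.
\end{proposition}

\begin{proof}
(a) We know that $1\in S$. For $t\neq0$, the Bruhat decomposition of
$GL(\langle e_i,e_j\rangle)$ gives $1+tE_{j,i}\in B\sigma B$, and Lemma
\ref{lemma_BSB} applies.

(b) Suppose that both factors are nonzero for some $y\in S$. Write $y=bwb'$ with
$b,b'\in B$ and $w\in L$ a permutation matrix. By Lemma \ref{lemma_BSB},
$w\in S$. Since $(j,i)$ is the lower left corner of the block $I$, we have
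$y_{j,i}=b_{j,j}\,w_{j,i}\,b'_{i,i}$, whence $we_i=e_j$. The same argument for
$y^{-1}$ gives $w^{-1}e_i=e_j$. Thus $w=\sigma w'$, with $w'$ in the subgroup
$L'=GL(\langle e_{i+1},...,e_{j-1}\rangle)$, which commutes with $\sigma$. Set
$B'=B\cap L'$. Then $S$ contains $B'wB'=\sigma B'w'B'$. The closure of $B'w'B'$
contains $1$, by the fixed point theorem applied to $B'$ acting on $L'/B'$.
Hence $\sigma\in S$.
\end{proof}

\subsection{A map from $\Sigma$ to $S$}
\
\medskip

\begin{proposition}
\label{proposition_map}
There is a morphism $\pi:N\rightarrow L$ with $\pi(1)=1$ and
$\pi(\Sigma)\subset S$, whose differential at $1$ satisfies
$d\pi(\xi)_{j,i}=\xi_{j,i}$ for all $\xi$.
\end{proposition}

\begin{proof}
Let $J=\{1,...,j-r\}$, which is empty if $j\leq r$. Note that
$J\subset\{1,...,s\}$ and $J+r\subset I\setminus\{i\}$. For $g\in N$, let $g_I$
(resp.\ $g_J$) be the matrix which agrees with $g$ on the diagonal block $I$
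(resp.\ $J$) and with $1$ elsewhere. Let $g_J^+\in L$ be obtained from $g_J$ by
moving its block from $J$ to $J+r$. These three matrices are unitriangular. Set
\[\pi(g)=(g_J^+)^{-1}g_I.\]
Clearly $\pi(1)=1$. The differential of $\pi$ at $1$ is that of
$g\mapsto g_I-g_J^+$. As $i\notin J+r$, we get $d\pi(\xi)_{j,i}=\xi_{j,i}$.

Now let $g\in\Sigma$. Cut $\mathbb{Z}$ into pieces, namely the intervals $I+kr$
and the remaining singletons. Number the pieces consecutively from left to
right, and let $m_p$ be the number of the piece containing $p$. The partition is
invariant under translation by $r$, so $m_{p+r}-m_p$ is constant. By (G1), the
matrix $h_t=\mathrm{diag}(t^{m_1},...,t^{m_n})$ lies in $G$ for $t\neq0$. It
also normalizes $N$ and fixes $F_{\overline{T}}$, hence $h_tgh_t^{-1}\in\Sigma$.

The entries of $h_tgh_t^{-1}$ are $t^{m_p-m_q}g_{p,q}$. Since $g$ is lower
triangular, there is a limit as $t\rightarrow0$, obtained by keeping only the
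entries $g_{p,q}$ with $p,q$ in the same piece. The columns $q>r$ of $g$ are
those of $1$, and among the intervals $I+kr$ only $I$ and $I-r$ can meet
$\{1,...,r\}$. As $(I-r)\cap\{1,...,n\}=J$, the limit is $g_Jg_I$. Thus
$g_Jg_I\in\Sigma$. Finally $g_Jg_J^+\in G$ by (G2), so that
\[\pi(g)F_{\overline{T}}=(g_Jg_J^+)^{-1}\,g_Jg_IF_{\overline{T}}\in{\mathcal K}^T.\qedhere\]
\end{proof}

\section{The singularity criterion}

\subsection{Statement of the result}
\
\medskip

We can now prove Fresse's theorem, together with the equality which he observed
in the nonsingular case.

\begin{theorem}
\label{theorem_main}
Let $Y(u)$ have two columns, of lengths $r\geq s$, and let $T$ be a standard
tableau of this shape. Then
\[\#\{T'\in {\mathcal X}(Y):F_{T'}\in {\mathcal K}^T\}\geq r(r-1)/2,\]
and the inequality is strict if and only if ${\mathcal K}^T$ is singular.
\end{theorem}

\begin{example}
Take $r=3$, $s=1$ and
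\[T=\young(13,2,4)\]
The component is defined by $e_1\in V_2\subset\ker u$, and it is nonsingular.
Among the five pairs of $P$, those whose flag lies in ${\mathcal K}^T$ are
$(1,2)$, $(2,3)$ and $(3,4)$. The equations of $\Sigma$ are
\[g_{4,1}=0,\qquad g_{4,2}=0,\qquad g_{3,2}\,g_{2,1}-g_{3,1}=0.\]
The second one reads $\pi(g)_{4,2}=0$ for the pair $(2,4)$, and the third one
reads $(\pi(g)^{-1})_{3,1}=0$ for the pair $(1,3)$. So both factors in
Proposition \ref{proposition_corner}.(b) are needed.
\end{example}

\subsection{Proof of Theorem \ref{theorem_main}}
\
\medskip

Let ${\mathcal D}$ be the tangent space of $\Sigma$ at $1$. It is contained in
the span of the $E_{j,i}$ with $i\leq r$ and $i<j$, and it is determined by the
following

\begin{lemma}
\label{lemma_tangent}
Let $i\leq r$ and $i<j\leq n$. \\
(a) If $(i,j)\notin P$, then $\xi_{j,i}=0$ for all $\xi\in{\mathcal D}$. \\
(b) If $(i,j)\in P$ and $\sigma_{i,j}F_{\overline{T}}\in{\mathcal K}^T$, then
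$E_{j,i}\in{\mathcal D}$. \\
(c) If $(i,j)\in P$ and $\sigma_{i,j}F_{\overline{T}}\notin{\mathcal K}^T$, then
$\xi_{j,i}=0$ for all $\xi\in{\mathcal D}$.
\end{lemma}

Indeed, the lemma says that the matrices $E_{j,i}$ of (b) form a basis of
${\mathcal D}$. In view of section \ref{section_tableaux}, we get
\[\dim{\mathcal D}=\#\{T'\in {\mathcal X}(Y):F_{T'}\in {\mathcal K}^T\}.\]
By Proposition \ref{proposition_slice}, we have
$\dim{\mathcal D}\geq r(r-1)/2$, with equality if and only if ${\mathcal K}^T$
is nonsingular. This is the theorem.

\medskip

We turn to the lemma. Parts (a) and (b) are obtained essentially as in
\cite[\S3.2]{Fresse}, while (c) comes from the results of section 2.

\begin{proof}[Proof of Lemma \ref{lemma_tangent}]
(a) Here $j-r\geq i$. For $g\in\Sigma$ the flag $gF_{\overline{T}}$ is
$u$-stable, so the nilpotent matrix $g^{-1}ug$ is strictly upper triangular, and
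$(g^{-1}ug)_{j-r,i}=0$. Differentiating at $1$ gives $(u\xi-\xi u)_{j-r,i}=0$
for $\xi\in{\mathcal D}$. Since $u(e_i)=0$, this entry is $\xi_{j,i}$.

(b) The line $1+\mathbb{C}E_{j,i}$ lies in $N$, hence in $\Sigma$ by Proposition
\ref{proposition_corner}.(a).

(c) By Propositions \ref{proposition_corner}.(b) and \ref{proposition_map}, the
product of the two regular functions
\[g\mapsto\pi(g)_{j,i}\qquad\mbox{and}\qquad g\mapsto(\pi(g)^{-1})_{j,i}\]
vanishes on $\Sigma$. As $\Sigma$ is irreducible, one of them vanishes on
$\Sigma$. Their differentials at $1$ are $\xi\mapsto\xi_{j,i}$ and
$\xi\mapsto-\xi_{j,i}$. In either case $\xi_{j,i}=0$ on ${\mathcal D}$.
\end{proof}

\end{document}
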